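\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\defn}[1]{{\bfseries #1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\varnothing}
\newcommand{\sm}{\smallsetminus}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\stage}[2]{\hfill{\small Rounds: #1 $|$ Expected cost: #2}\\}
\DeclareMathOperator{\Var}{Var}

\title{A Kahn--Kalai theorem on a restricted budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the budget-constrained random process of Frieze, Krivelevich and Michaeli for an arbitrary increasing property.
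The $N$ elements of a ground set, such as the edges of $K_n$, arrive in random order, and Builder decides on the spot which of them to purchase.
Let $q_f$ be the fractional expectation threshold of the property, and let $\ell$ be the largest size of a minimal member.
By the fractional Kahn--Kalai theorem, Builder can succeed by purchasing all of the first $O(q_fN\log\ell)$ elements.
We prove that the logarithm can always be removed from the budget, and we determine the worst-case price in time up to a factor of $\log\log\ell$.
\begin{itemize}
\item For every increasing property, Builder has a deterministic strategy that purchases $O(q_fN)$ elements and succeeds with high probability by any time $t\gg q_fN\log^2\ell$.
\item There are properties for which this budget requires time $\Omega(q_fN\log^2\ell/\log\log\ell)$.
\item If the property is symmetric in a suitable sense, then any time $t\gg q_fN\log\ell$ suffices.
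\end{itemize}
In particular, Steiner triple systems, Latin squares and perfect matchings in hypergraphs can be built with a budget proportional to their size, within essentially one logarithmic factor of their thresholds.
The main tool is a decomposition of an arbitrary random set, at linear entropy cost, into pieces on which a natural resampling chain has a constant spectral gap.
\end{abstract}

\section{Introduction}
\subsection{The model}
Suppose that the edges of $K_n$ are revealed in a uniformly random order.
A first moment count would allow a Hamilton cycle after $O(n)$ steps, but one appears only after about $n\log n/2$ steps.
Kahn and Kalai~\cite{KK07} conjectured that such a logarithmic gap is the worst that can happen for any increasing property.
Frankston, Kahn, Narayanan and Park~\cite{FKNP21} proved the fractional version of the conjecture, proposed by Talagrand~\cite{Tal10}, and Park and Pham~\cite{PP24} proved the original one.

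For Hamilton cycles the logarithm is spent waiting for a few neglected vertices, and most of the edges revealed meanwhile are of no use.
Frieze, Krivelevich and Michaeli~\cite{FKM} introduced a model that separates waiting from using.
A player, \defn{Builder}, sees the edges one at a time and must either purchase the current edge or lose it for good.
The number of edges he sees is the \defn{time}, and the number he may purchase is the \defn{budget}.
They showed that a budget of $O(n)$ suffices for Hamiltonicity, even at the hitting time, and asked how far this extends to other spanning structures.
Their strategy relies on knowing where the difficulty lies, namely at the vertices of low degree.
For a general property no such description is available.
We show that the logarithm can be saved nevertheless.

Let $X$ be a set of size $N$.
A \defn{property} is an increasing family $\cF\subseteq2^X$ with $\es\notin\cF$ and $X\in\cF$.
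The elements of $X$ are presented to Builder in a uniformly random order, and $B_t$ denotes the set he has purchased after $t$ steps, where $0\le t\le N$.
A \defn{$(t,b)$-strategy} is an online, possibly randomised, purchasing rule for which $|B_t|\le b$.
It \defn{succeeds} if $B_t\in\cF$.
A strategy is \defn{memoryless} if each decision is a fixed deterministic function of the presented element and of the set purchased so far.
Taking $X=E(K_n)$ gives the model of~\cite{FKM}.

We write $\ell=\ell(\cF)$ for the maximum of $2$ and the largest size of a minimal member of $\cF$.
The \defn{fractional expectation threshold} $q_f=q_f(\cF)$ is the largest $p$ for which some $g\colon2^X\to[0,\infty)$ satisfies
\[
 \sum_{A\subseteq S}g(A)\ge1\quad\text{for all }S\in\cF,
 \qquad\text{and}\qquad
 \sum_{A\subseteq X}g(A)p^{|A|}\le\frac12 .
\]
The threshold for $\cF$ in the process is $\Omega(q_fN)$, and by~\cite{FKNP21} it is $O(q_fN\log\ell)$.
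So the strategy that purchases everything works with time and budget $O(q_fN\log\ell)$.

\subsection{Our results}
Our main result removes the logarithm from the budget for every property.

\begin{theorem}[General properties]\label{thm:main}
There is an absolute constant $C$ such that, for every property $\cF$, Builder has a memoryless strategy that never purchases more than $Cq_fN$ elements and satisfies
\[
 \pr(B_t\notin\cF)\le2\exp\left(-\frac{t}{Cq_fN\log^2\ell}\right)
 \qquad\text{for all }0\le t\le N.
\]
In particular, if $t\gg q_fN\log^2\ell$ and $b\ge Cq_fN$, then some $(t,b)$-strategy succeeds with high probability (\whp{}).
\end{theorem}

A recent preprint~\cite{OAI26} shows that $q_f$ and the integral expectation threshold of Kahn and Kalai agree up to a constant factor.
Given this, either one may be used in our statements; our proofs do not need it.

In view of Hamiltonicity, one might expect Theorem~\ref{thm:main} to hold with $\log\ell$ in place of $\log^2\ell$.
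Our second result shows that it does not.

\begin{theorem}[The price in time]\label{thm:lower}
There is an absolute constant $c>0$ such that the following holds.
For every function $1\le L=L(m)\le(\log m)/100$ there are properties $\cF=\cF_m$, with $m\le\ell\le2m^2$, such that if
\[
 b\le Lq_fN
 \qquad\text{and}\qquad
 t\le\frac{c\,q_fN\log^2\ell}{L+\log\log\ell},
\]
then every $(t,b)$-strategy fails \whp{} as $m\to\infty$.
\end{theorem}

Taking $L$ constant shows that the time in Theorem~\ref{thm:main} is optimal up to a factor of $\log\log\ell$.
Taking $L$ to be a small multiple of $\log m$ shows that at time $O(q_fN\log\ell)$ there is, in general, nothing better than purchasing everything, up to a constant factor.

For many familiar properties the second logarithm is unnecessary.
Call $\cF$ \defn{flag-transitive} if the permutations of $X$ that preserve $\cF$ act transitively on the pairs $(S,x)$, where $S$ is a minimal member of $\cF$ and $x\in S$.
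Examples include containing a Hamilton cycle, a clique factor, or a perfect matching in a uniform hypergraph.

\begin{theorem}[Symmetric properties]\label{thm:sym}
For flag-transitive properties, Theorem~\ref{thm:main} holds with $\log\ell$ in place of $\log^2\ell$.
\end{theorem}

\medskip
We turn to applications.
It was asked in~\cite{FKM} whether every bounded-degree spanning graph can be built with a linear budget shortly after its threshold.
Espuny D\'iaz, Garbe, Naia and Smith~\cite{EGNS} showed that the answer is negative.
Theorem~\ref{thm:main} provides a replacement that is valid for all graphs: the budget need not exceed the order of the expectation threshold.
To make this explicit, let $m_1(H)$ be the maximum of $e(H')/(v(H')-1)$ over subgraphs $H'\subseteq H$ with at least two vertices.

\begin{corollary}[Graphs]\label{cor:graphs}
Let $H$ be an $n$-vertex graph with maximum degree $\Delta\ge1$, and let $b^*=n^2(\Delta/n)^{1/m_1(H)}$.
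If $t\gg b^*\log^2n$ and $b\ge Cb^*$, where $C$ is an absolute constant, then some $(t,b)$-strategy builds a copy of $H$ in $K_n$ \whp{}.
\end{corollary}

For clique factors, the lower bound of~\cite{EGNS} shows that this budget is optimal up to a polylogarithmic factor when $t\le b^*(\log n)^{O(1)}$.
When $q_fN$ has the order of the size of the structure, our budget is optimal up to a constant factor.
Here are two such cases.

\begin{corollary}[Designs and matchings]\label{cor:designs}
Assume the necessary divisibility conditions on $n$.
\begin{enumerate}
\item[(a)] If $t\gg n^2\log^2n$, then with budget $O(n^2)$ Builder can \whp{} build a Steiner triple system from the triples of $[n]$, and a Latin square from the elements of $[n]^3$.
\item[(b)] Fix $k\ge2$. If $t\gg n\log n$, then with budget $O(n)$ Builder can \whp{} build a perfect matching from the $k$-subsets of $[n]$.
\end{enumerate}
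\end{corollary}

The thresholds are $\Theta(n^2\log n)$ in (a), by~\cite{JP,Kee}, and $\Theta(n\log n)$ in (b), by~\cite{JKV08}.

The proof of Theorem~\ref{thm:main} also gives general results in two neighbouring models.
In the \defn{Achlioptas process} with $r$ choices, each round offers $r$ independent uniform elements of $X$, and the player keeps one.
In the \defn{query model}, a binomial random subset $X_p$ is hidden, and the player adaptively asks whether elements belong to it.

\begin{corollary}[Choices and queries]\label{cor:models}
Let $\cF$ be a property.
\begin{enumerate}
\item[(a)] In the Achlioptas process with $r$ choices, the player can reach $\cF$ in an expected number of $O\bigl(q_fN(1+r^{-1}\log^2\ell)\bigr)$ rounds.
\item[(b)] If $p\gg q_f\log^2\ell$, then the player can \whp{} find a member of $\cF$ inside $X_p$, using queries of which $O(q_fN)$ are answered positively.
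\end{enumerate}
For flag-transitive properties, $\log^2\ell$ may be replaced by $\log\ell$.
\end{corollary}

\subsection{Tools and techniques}
\paragraph{Recycling a random set}
The proofs in~\cite{FKNP21,PP24} use about $\log\ell$ independent random sets of density $p\asymp q_f$.
Builder can afford only one of them, so he reuses it.
Each use biases the set.
However, if the bias has relative entropy $D$, then the set can be made exactly random again by purchasing $O(\sqrt{pND})$ new elements.
This is a one-sided form of Marton's coupling~\cite{Mar96}.
We arrange for $D$ to decay geometrically from one use to the next.

\paragraph{Exchanging the target}
Builder keeps in mind a random \emph{target} $S\in\cF$.
He owns a random set $W$, and all of $S$ except for a \emph{debt} $U$.
He resamples the pair $(S,W)$ conditionally on $S\cup W$, and obtains a new target $S'$ whose debt is only $U\cap S'$.
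This resampling is taken from the proof of the spread lemma by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}.
In their iteration, as in~\cite{ALWZ21,FKNP21}, the part of the target found so far is set aside together with the random set that contains it.
We cannot do this, and so we iterate on the whole target.
This creates an obstacle: the bulk of $S$ may reveal some of its elements, which then survive a very large number of exchanges.

\paragraph{Mixing decompositions}
To isolate these elements we prove that every distribution of $S$ is a mixture of distributions whose exchange chains have spectral gap at least $1/10$, with a label that carries only $O(\E|S|)$ information beyond $S\cup W$ (Theorem~\ref{thm:decomp}).
The mixture is chosen to maximise a combination of conditional entropies at two noise levels.
Within one piece, only the elements that belong to most targets can survive for long.
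These form a \emph{core}, which turns out to be at most half of $S$ on average.
Builder obtains the core first, by recursion, and then clears the rest in $O(\log\ell)$ exchanges.
The recursion has depth $O(\log\ell)$, which accounts for the second logarithm.

\paragraph{Nested coupon collectors}
The properties in Theorem~\ref{thm:lower} show that this recursion cannot be avoided.
They consist of coupon collector problems of geometrically increasing sizes, and the location of each is a random function of the solutions to the earlier ones.
A Builder who cannot afford to prepare for all locations has to solve the problems one after another.

\subsection{Related work}
Previous work on the budget-constrained process concerns particular properties.
Minimum degree and connectivity are treated in~\cite{FKM,Lic,KL}, Hamilton cycles and perfect matchings in~\cite{FKM,Ana}, and factors and powers of Hamilton cycles in~\cite{EGNS}.
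For those properties the cited results are more precise than ours.
Fixed graphs are studied in~\cite{FKM,ILS,AEPS}.
Hladk\'y, I\v{l}kovi\v{c}, Le\'on and Shu~\cite{HILS} moved the model to another ground set in order to study arithmetic progressions.
To our knowledge, no bound for arbitrary properties was known beyond the one obtained by purchasing everything.
For Hamilton cycles, sharper versions of the two parts of Corollary~\ref{cor:models} are due to Krivelevich, Lubetzky and Sudakov~\cite{KLS10} and to Ferber, Krivelevich, Sudakov and Vieira~\cite{FKSV16}.

Under additional hypotheses the logarithm can be removed from the threshold itself, as Kahn, Narayanan and Park~\cite{KNP21} did for the square of a Hamilton cycle.
Theorem~\ref{thm:main} needs no hypotheses, and is of most interest when the logarithm in the threshold is really there.

Decompositions of a measure into simpler pieces at small entropy cost have been developed by Austin~\cite{Aus20} and Eldan~\cite{Eld20}, among others.
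The exchange chain belongs to the family of chains that Chen and Eldan~\cite{CE} associate with localisation schemes.
Optimising a difference of two information quantities over all mixtures is the concave envelope method of network information theory; see Geng and Nair~\cite{GN14}.
We have not seen it used to produce a spectral gap.

\subsection{Paper organisation and notation}
Section~\ref{sec:prelim} contains preliminaries, including a reduction to procedures that work in rounds.
Section~\ref{sec:chain} is about the exchange chain.
We prove Theorems~\ref{thm:main} and~\ref{thm:sym} and the corollaries in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.
Open problems are collected in Section~\ref{sec:conclude}.

Logarithms are natural unless a base is shown, and $f\ll g$ means $f=o(g)$.
For $Q\subseteq X$, the random set $Q_p$ contains each element of $Q$ independently with probability $p$.
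The law of $X_p$ is $\pi_p$.
We write $B+x$ for $B\cup\{x\}$, and $y_+$ for $\max\{y,0\}$.
Implicit constants in the proofs of the theorems are absolute.

\section{Preliminaries}\label{sec:prelim}
\subsection{Spread measures}
A random set $S\subseteq X$ is \defn{$q$-spread} if $\pr(A\subseteq S)\le q^{|A|}$ for every $A\subseteq X$.
In that case $\E|S|\le qN$, and every random subset of $S$ is $q$-spread too.
We use the following consequence of linear programming duality, observed by Talagrand~\cite{Tal10}; see~\cite[Proposition 1.5]{FKNP21}.

\begin{lemma}\label{lem:spread}
Every property $\cF$ has a $2q_f$-spread random minimal member.
Conversely, if $\cF$ has a $q$-spread random member, then $q_f\le q$.
\end{lemma}

In particular, $2q_fN\ge1$.

\subsection{Entropy}
We write $H$ for entropy, $I$ for mutual information, and $D(\cdot\|\cdot)$ for relative entropy.
Besides the chain rule and the data processing inequality (see~\cite{CT06}), we need two standard bounds.
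For probability measures $\alpha,\beta$ on a finite set and any function $g$,
\begin{equation}\label{eq:gibbs}
 \E_\alpha g\le D(\alpha\|\beta)+\log\E_\beta e^{g}.
\end{equation}
For random sets $A\subseteq S$ and any $\gamma>0$,
\begin{equation}\label{eq:subset}
 H(A\mid S)\le\E|A|\log(1/\gamma)+\gamma\,\E|S|.
\end{equation}
The latter follows by comparing the conditional law of $A$ with the measure that gives mass $\gamma^{|A|}(1+\gamma)^{-|S|}$ to each $A\subseteq S$.

\subsection{From rounds to strategies}
A \defn{procedure at rate $p$} works in rounds.
In each round it chooses a set $Q\subseteq X$, using the earlier outcomes and private randomness, and \defn{receives} a fresh sample of $Q_p$.
Its \defn{cost} is the total number of elements received, counted with repetitions.
It \defn{succeeds} if the union of the received sets belongs to $\cF$.

A procedure may ask for the same element many times, and its cost will be controlled only in expectation.
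The next two lemmas use a dynamic programming potential to remove both defects.
Throughout this subsection we assume the following.
\begin{equation}\label{eq:hyp}
 \begin{minipage}{0.82\textwidth}
 There is a procedure at rate $p\le1/2$, with $R$ rounds and expected cost at most $M$, that succeeds with probability at least $1/2$.
 \end{minipage}
\end{equation}
Set $\theta=M/(pR)$.
Define $V\colon2^X\to[0,\infty)$ by downward induction.
If $B\in\cF$ then $V(B)=0$.
Otherwise $V(B)$ is the unique solution of
\begin{equation}\label{eq:bellman}
 \sum_{x\notin B}\bigl(V(B)-V(B+x)-1\bigr)_+=\theta.
\end{equation}
Let $A(B)=\{x\notin B:V(B+x)\le V(B)-1\}$.
Put $\delta_x(B)=V(B)-V(B+x)$ if $x\in A(B)$, and $\delta_x(B)=0$ otherwise.
By~\eqref{eq:bellman},
\begin{equation}\label{eq:drift}
 \sum_{x\in X}\delta_x(B)\ge\theta\qquad\text{for every }B\notin\cF.
\end{equation}

\begin{lemma}\label{lem:potential}
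For every $B\subseteq X$ we have $V(B)\le6M$.
\end{lemma}

\begin{proof}
Let $f(B)=V(B)+|B|$.
For all $B,Q\subseteq X$ we have $\sum_{x\in Q\sm B}(f(B)-f(B+x))\le\theta$.
This follows from~\eqref{eq:bellman} if $B\notin\cF$, and otherwise every term equals $-1$.
Hence, for $u\le1/2$,
\[
 \frac{d}{du}\E f(B\cup Q_u)
 =\frac1{1-u}\,\E\sum_{x\in Q\sm(B\cup Q_u)}\bigl(f((B\cup Q_u)+x)-f(B\cup Q_u)\bigr)\ge-2\theta.
\]
Integrating gives $V(B)\le\E V(B\cup Q_p)+p|Q|+2\theta p$.
Now let $B$ maximise $V$, run the procedure, and apply this inequality in every round.
If $Y$ is the union of the received sets, then
\[
 V(B)\le\E V(B\cup Y)+M+2\theta pR\le\tfrac12V(B)+3M. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rule}
Suppose that Builder purchases the presented element if and only if it lies in $A(B)$, where $B$ is his current set.
Then he purchases at most $6M$ elements, and
\[
 \pr(B_t\notin\cF)\le2^{-\lfloor t/k\rfloor}\quad\text{for all }t\le N,
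 \qquad\text{where }k=\lceil12(N+1)pR\rceil.
\]
\end{lemma}

\begin{proof}
Every purchase decreases $V$ by at least $1$, which gives the bound on the budget.

Fix $x\in X$.
Let $C_0,\dots,C_{N-1}$ be the successive sets produced by the strategy when $x$ is deleted from the ordering, and let $a_s=\E\delta_x(C_s)$.
The position $J$ of $x$ is uniform in $[N]$ and independent of these sets.
At step $J$ the potential decreases by $\delta_x(C_{J-1})$.
Thus, for fixed $t_0$, the expected decrease caused by $x$ after time $t_0$ is $N^{-1}\sum_{s=t_0}^{N-1}a_s$.

If $J>s$ then $B_s=C_s$.
If $J\le s$ then either $x\in B_s$, so that $\delta_x(B_s)=0$, or $B_s=C_{s-1}$.
Therefore
\[
 \sum_{s=t_0+1}^{N}\E\delta_x(B_s)
 \le\sum_{s=t_0+1}^{N}\left(\Bigl(1-\frac sN\Bigr)a_s+\frac sN\,a_{s-1}\right)
 \le\frac{N+1}{N}\sum_{s=t_0}^{N-1}a_s,
\]
where we set $a_N=0$.
The total decrease after time $t_0$ is at most $V(B_{t_0})$.
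Summing over $x$, and using~\eqref{eq:drift} and Lemma~\ref{lem:potential}, we get
\[
 \theta\sum_{s=t_0+1}^{N}\pr(B_s\notin\cF)\le(N+1)\,\E V(B_{t_0})\le6M(N+1)\,\pr(B_{t_0}\notin\cF).
\]
As $\pr(B_s\notin\cF)$ is nonincreasing in $s$, it follows that $\pr(B_{t_0+k}\notin\cF)\le\frac12\pr(B_{t_0}\notin\cF)$ whenever $t_0+k\le N$.
\end{proof}

\subsection{Repairing a random set}
The following lemma restores a biased random set in a single round.
Its proof is the sequential coupling of Marton~\cite{Mar96}, in which we pay only for additions.

\begin{lemma}\label{lem:repair}
Let $0<p<1$, let $Y\subseteq X$ be a random set, and let $\eta$ be a finitely valued random variable.
Write
\[
 D=\E\,D\bigl(\operatorname{law}(Y\mid\eta)\,\|\,\pi_p\bigr)=\E[-\log\pi_p(Y)]-H(Y\mid\eta).
\]
Given $(Y,\eta)$ and fresh randomness, one can choose $Y'\subseteq Y$ and $Q\subseteq X$ so that $Y'\cup Q_p$ has law $\pi_p$ and is independent of $\eta$, and $p\,\E|Q|\le\sqrt{2pND}$.
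\end{lemma}

\begin{proof}
Enumerate $X=\{x_1,\dots,x_N\}$ and let $a_i=\pr(x_i\in Y\mid\eta,\,Y\cap\{x_1,\dots,x_{i-1}\})$.
We make the following choices using independent coins.
If $x_i\in Y$, put $x_i$ in $Y'$ with probability $\min\{1,p/a_i\}$.
If $x_i\notin Y$ and $a_i<p$, put $x_i$ in $Q$ with probability $(p-a_i)/(p(1-a_i))\le1$.

Condition on $\eta$, on $Y\cap\{x_1,\dots,x_{i-1}\}$, and on all coins associated with $x_1,\dots,x_{i-1}$, including those that determine $Q_p$.
Then $x_i\in Y'\cup Q_p$ with probability $\min\{a_i,p\}+(p-a_i)_+=p$.
This proves the first assertion.

Let $d(a\|p)$ denote the relative entropy between Bernoulli laws.
Its second derivative in $a$ is at least $1/p$ for $0<a\le p$, so $d(a\|p)\ge(p-a)_+^2/(2p)$.
By the chain rule, $D=\sum_i\E\,d(a_i\|p)$.
The Cauchy--Schwarz inequality now gives $p\,\E|Q|=\sum_i\E(p-a_i)_+\le\sqrt{2pND}$.
\end{proof}

\section{The exchange chain}\label{sec:chain}
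Fix $0<p<1$ and a probability measure $\nu$ on $2^X$.
Let $S\sim\nu$ and $W\sim\pi_p$ be independent, and let $Z=S\cup W$.
We record that
\begin{equation}\label{eq:channel}
 \pr(Z=z\mid S=s)=\pi_p(z)\,p^{-|s|}\,\mathbf1_{s\subseteq z}.
\end{equation}
An \defn{exchange} replaces $(S,W)$ by a fresh sample $(S',W')$ from the conditional law of $(S,W)$ given $Z$.
Thus $(S',W')$ again has law $\nu\times\pi_p$, and $S'\cup W'=S\cup W$.

The \defn{exchange chain} of $\nu$ is the Markov chain on the support of $\nu$ that moves from $S$ to $S'$, using a new independent $W$ at each step.
Its transition operator $P$ satisfies
\[
 \langle\varphi,P\psi\rangle=\E\bigl[\E(\varphi(S)\mid Z)\,\E(\psi(S)\mid Z)\bigr],
\]
where the inner product is that of $L^2(\nu)$.
So $P$ is self-adjoint and positive semidefinite.
All transition probabilities are positive, because $Z=X$ is always possible.
Hence the eigenvalues of $P$ on functions of mean zero lie in $[0,1)$.
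We call $\nu$ \defn{mixing} if they are all at most $0.9$.

A \defn{label} for a random set $S$ is a finitely valued random variable $\xi$ defined jointly with $S$.
We write $\nu_\xi$ for the conditional law of $S$ given $\xi$.
In the presence of a label, $W$ is always independent of $(S,\xi)$.

\subsection{Mixing decompositions}
The next theorem makes no assumption on the distribution of $S$.

\begin{theorem}\label{thm:decomp}
For every $0<p<1$, every random set $S\subseteq X$ has a label $\xi$ such that every $\nu_\xi$ is mixing and
\[
 I(\xi;S\mid Z)\le\E|S|\log5.
\]
\end{theorem}

\begin{proof}
Let $W_1,\dots,W_5\sim\pi_p$ be independent of each other and of everything else.
Put $Z=S\cup W_1$ and $Z^+=S\cup W_1\cup\dots\cup W_5$.
The union of the five sets $W_j$ has law $\pi_{p^+}$, where $p^+=1-(1-p)^5\le5p$.
For a measure $\nu$, let $h(\nu)=H(S\mid Z)$ and $h^+(\nu)=H(S\mid Z^+)$, computed with $S\sim\nu$.
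Define
\[
 G(\nu)=2h(\nu)-h^+(\nu).
\]
Let $\mu$ be the law of the given set.
Among all finite mixtures $\mu=\sum_kw_k\nu_k$ with positive weights, choose one that maximises $\sum_kw_kG(\nu_k)$.
A maximiser exists because the graph of the continuous function $G$ is a compact subset of a finite-dimensional space, and so is its convex hull.
Let $\xi$ be the index of the component from which $S$ is drawn.

\paragraph{The information cost}
Write
\[
 I=I(\xi;S\mid Z)=h(\mu)-\sum_kw_kh(\nu_k),\qquad
 I^+=I(\xi;S\mid Z^+)=h^+(\mu)-\sum_kw_kh^+(\nu_k).
\]
Comparison with the trivial mixture gives $2I\le I^+$.
By data processing, $h^+(\nu_k)\ge h(\nu_k)$ for every $k$.
Therefore
\[
 I\le I^+-I\le h^+(\mu)-h(\mu)=I(S;Z)-I(S;Z^+).
\]
By~\eqref{eq:channel}, $I(S;Z)=\E|S|\log(1/p)-D(\operatorname{law}(Z)\|\pi_p)$, and the analogous formula holds for $Z^+$ and $p^+$.
Data processing also gives $D(\operatorname{law}(Z^+)\|\pi_{p^+})\le D(\operatorname{law}(Z)\|\pi_p)$.
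Thus $I\le\E|S|\log(p^+/p)\le\E|S|\log5$.

\paragraph{Optimality}
Fix a component $\nu=\nu_k$, and from now on let $S\sim\nu$.
Let $\varphi$ be a nonzero eigenfunction of $P$ with mean zero and eigenvalue $\lambda\in[0,1)$.
Put
\[
 \cE=\E\Var(\varphi(S)\mid Z)=(1-\lambda)\|\varphi\|^2,
 \qquad
 \cE^+=\E\Var(\varphi(S)\mid Z^+).
\]
For small $\eps>0$, the measures $\nu_\pm=(1\pm\eps\varphi)\nu$ are probability measures with average $\nu$.
The maximality of our mixture implies that $G(\nu)\ge\frac12(G(\nu_+)+G(\nu_-))$.

Generate $S$ by choosing a uniform sign $\sigma$ and sampling from $\nu_\sigma$.
The conditional mean of $\sigma$ is $\eps\varphi(S)$ given $S$, and $\eps\E(\varphi(S)\mid Z)$ given $Z$.
A sign with mean $y$ has entropy $\log2-y^2/2+O(y^4)$.
So, as $\eps\to0$ with everything else fixed,
\[
 h(\nu)-\tfrac12\bigl(h(\nu_+)+h(\nu_-)\bigr)=I(\sigma;S\mid Z)=H(\sigma\mid Z)-H(\sigma\mid S)=\tfrac12\eps^2\cE+o(\eps^2).
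\]
The same computation applies to $h^+$ and $\cE^+$.
We conclude that
\begin{equation}\label{eq:optimal}
 \cE^+\le2\cE.
\end{equation}

\paragraph{Five exchanges}
Let $S_0=S$.
For $j=1,\dots,5$, exchange $(S_{j-1},W_j)$ to obtain $(S_j,W_j')$.
Then $S_0,\dots,S_5$ is the stationary exchange chain.
Each step preserves both the product law and the union of the six sets involved.
Hence $(S_5,W_1',\dots,W_5')$ has law $\nu\times\pi_p^5$, and its union is $Z^+$.
In particular, $(S_5,Z^+)$ and $(S_0,Z^+)$ have the same law.
Both $\varphi(S_0)$ and $\varphi(S_5)$ are therefore at $L^2$-distance $\sqrt{\cE^+}$ from $\E(\varphi(S_0)\mid Z^+)$.
By the triangle inequality and~\eqref{eq:optimal},
\[
 2(1-\lambda^5)\|\varphi\|^2=\E\bigl(\varphi(S_0)-\varphi(S_5)\bigr)^2\le4\cE^+\le8(1-\lambda)\|\varphi\|^2.
\]
Thus $1+\lambda+\dots+\lambda^4\le4$.
The left-hand side equals $4.0951$ at $\lambda=0.9$, so $\lambda<0.9$.
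\end{proof}

\subsection{Cores}
We now bring in spread.
When the label is constant, the next lemma is a form of the main estimate of~\cite{MNSZ}.

\begin{lemma}\label{lem:overlap}
Let $S$ be $q$-spread, let $q<p<1$, and let $\xi$ be any label.
Let $S'$ be a fresh sample from the conditional law of $S$ given $(\xi,Z)$.
Then
\[
 \E|S\cap S'|\,\log(p/q)\le I(\xi;S\mid Z)+\E|S|\log2.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $S$, and let $\rho(z)=\pr(Z=z)/\pi_p(z)$.
By~\eqref{eq:channel},
\[
 \pr(S=s\mid Z)=\mu(s)\,p^{-|s|}\,\mathbf1_{s\subseteq Z}/\rho(Z).
\]
Condition on $(S,\xi,Z)$.
Apply~\eqref{eq:gibbs} with $\alpha$ the law of $S'$, with $\beta$ the measure just displayed, and with $g(s)=|S\cap s|\log(p/q)$.
Taking expectations gives
\[
 \E|S\cap S'|\log(p/q)\le I(\xi;S\mid Z)+\E\log\sum_{s\subseteq Z}\mu(s)p^{-|s|}(p/q)^{|S\cap s|}-\E\log\rho(Z).
\]
Here $\E\log\rho(Z)=D(\operatorname{law}(Z)\|\pi_p)\ge0$.
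Since $\pr(s\subseteq Z\mid S)=p^{|s\sm S|}$, the conditional expectation of the sum given $S$ is
\[
 \sum_s\mu(s)q^{-|S\cap s|}\le\sum_{A\subseteq S}q^{-|A|}\mu(\{s:s\supseteq A\})\le2^{|S|}.
\]
Jensen's inequality completes the proof.
\end{proof}

Given a label $\xi$, let $K_\xi=\{x\in X:\pr(x\in S\mid\xi)>1/2\}$.
We call $S\cap K_\xi$ the \defn{core} of $S$.

\begin{corollary}\label{cor:core}
Let $S$ be $q$-spread, let $p=10^4q<1$, and let $\xi$ be the label from Theorem~\ref{thm:decomp}.
\begin{enumerate}
\item[(a)] $\E|S\cap K_\xi|\le\E|S|/2$.
\item[(b)] If $S=S_0,S_1,\dots$ is the exchange chain of $\nu_\xi$, then for every $j\ge0$,
\[
 \E|(S_0\cap\dots\cap S_j)\sm K_\xi|\le0.95^j\,\E|S|.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:overlap}, $\E|S\cap S'|\le\E|S|(\log5+\log2)/\log10^4=\E|S|/4$.
On the other hand,
\[
 \E|S\cap S'|=\sum_x\E\bigl[\pr(x\in S\mid\xi,Z)^2\bigr]\ge\sum_x\E\bigl[\pr(x\in S\mid\xi)^2\bigr]\ge\tfrac12\E|S\cap K_\xi|.
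\]
This proves (a).

For (b), condition on $\xi$ and fix $x\notin K_\xi$.
Let $\Omega=\{s:x\in s\}$, so that $\nu_\xi(\Omega)\le1/2$.
If $\varphi$ is supported on $\Omega$, then $(\E\varphi)^2\le\|\varphi\|^2/2$.
As $\nu_\xi$ is mixing,
\[
 0\le\langle\varphi,P\varphi\rangle\le0.9\|\varphi\|^2+0.1(\E\varphi)^2\le0.95\|\varphi\|^2.
\]
So the self-adjoint operator $\mathbf1_\Omega P\mathbf1_\Omega$ has norm at most $0.95$, and
\[
 \pr(x\in S_0\cap\dots\cap S_j\mid\xi)=\langle\mathbf1_\Omega,(\mathbf1_\Omega P\mathbf1_\Omega)^j\mathbf1_\Omega\rangle\le0.95^j\,\pr(x\in S\mid\xi).
\]
Sum over $x\notin K_\xi$ and average over $\xi$.
\end{proof}

\section{Strategies}\label{sec:upper}
\subsection{Clearing a debt}
We first show that the exchange chain can be run at a cost that does not depend on the number of steps.
All targets, labels and exchanges below are generated by Builder's private randomness.

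\begin{lemma}\label{lem:clear}
Let $0<p\le1/2$ and $0<u\le pN$.
Let $(\xi,S_0,U_0)$ be random, where $\xi$ is a label for $S_0$, $U_0\subseteq S_0$ and $\E|S_0|\le u$.
Let $W_0\sim\pi_p$ be independent of this triple.
Suppose that the exchange chain $S_0,\widetilde S_1,\widetilde S_2,\dots$ of $\nu_\xi$, run with fresh randomness, satisfies
\[
 \E|U_0\cap\widetilde S_1\cap\dots\cap\widetilde S_j|\le0.95^ju\qquad\text{for all }j\ge0.
\]
Then, for every $r$, there is an $r$-round procedure at rate $p$, with input $(\xi,S_0,U_0,W_0)$ and expected cost $O(u^{1/4}(pN)^{3/4})$, that outputs sets $S_r,U_r,W_r$ such that
\begin{enumerate}
\item[(i)] $S_r$ has the law of $S_0$, and $W_r\sim\pi_p$ is independent of $S_r$;
\item[(ii)] $\E|U_r|\le0.95^ru$;
\item[(iii)] every element of $(S_r\sm U_r)\cup W_r$ belongs to $(S_0\sm U_0)\cup W_0$ or has been received.
\end{enumerate}
\end{lemma}

\begin{proof}
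We construct $(S_j,U_j,W_j)$ for $j=1,\dots,r$, maintaining the following invariants.
\begin{itemize}
\item $(\xi,S_j,U_j)$ has the law of $(\xi,\widetilde S_j,U_0\cap\widetilde S_1\cap\dots\cap\widetilde S_j)$.
\item $W_j\sim\pi_p$ is independent of $(\xi,S_j,U_j)$.
\item Builder holds $(S_j\sm U_j)\cup W_j$, where he \emph{holds} the elements of $(S_0\sm U_0)\cup W_0$ and those received so far.
\end{itemize}
They are true for $j=0$, and for $j=r$ they imply (i)--(iii).

In round $j$, Builder exchanges $(S_{j-1},W_{j-1})$ with respect to $\nu_\xi$, and obtains $(S_j,W^*)$.
He sets
\[
 U_j=U_{j-1}\cap S_j,\qquad Y=W^*\sm U_{j-1},\qquad \eta=(\xi,S_j,U_j).
\]
He then applies Lemma~\ref{lem:repair} to $(Y,\eta)$, asks for the resulting set $Q$, and puts $W_j=Y'\cup Q_p$.

Since $W_{j-1}$ is independent of $(\xi,S_{j-1},U_{j-1})$, the conditional law of $S_j$ given this triple is one step of the exchange chain from $S_{j-1}$.
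This gives the first invariant, and Lemma~\ref{lem:repair} gives the second.
Before the round Builder holds
\[
 (S_{j-1}\cup W_{j-1})\sm U_{j-1}=(S_j\cup W^*)\sm U_{j-1}=(S_j\sm U_j)\cup Y,
\]
which gives the third.

It remains to bound the quantity $D$ of Lemma~\ref{lem:repair}.
Let $J=W^*\cap U_{j-1}$, so that $W^*$ is the disjoint union of $Y$ and $J$.
The set $W^*$ has law $\pi_p$ and is independent of $(\xi,S_j)$.
Hence
\begin{align*}
 \E[-\log\pi_p(Y)]&=H(W^*)-\E|J|\log\frac{1-p}{p},\\
 H(W^*)=H(W^*\mid\xi,S_j)&\le H(U_j\mid S_j)+H(Y\mid\eta)+H(J).
\end{align*}
Combining the two,
\[
 D\le H(U_j\mid S_j)+H(J)-\E|J|\log\frac{1-p}{p}.
\]
Let $\beta=0.95^{j-1}u/(pN)\le1$.
Both $U_j$ and $J$ are subsets of $U_{j-1}$, so their expected sizes are at most $\beta pN$.
Also $\E|S_j|\le pN$.
Apply~\eqref{eq:subset} to $U_j\subseteq S_j$ with $\gamma=\beta$, and to $J\subseteq X$ with $\gamma=\beta p/(1-p)$.
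This yields
\[
 D\le(\E|U_j|+\E|J|)\log(1/\beta)+3\beta pN\le\beta pN\bigl(2\log(1/\beta)+3\bigr)\le4\sqrt\beta\,pN.
\]
So round $j$ has expected cost at most $\sqrt8\,\beta^{1/4}pN$.
These bounds form a geometric series in $j$, with sum $O(u^{1/4}(pN)^{3/4})$.
\end{proof}

\subsection{General properties}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=2q_f$, and let $S$ be a $q$-spread random minimal member of $\cF$, as in Lemma~\ref{lem:spread}.
Thus $1\le\E|S|\le\min\{\ell,qN\}$.
By Lemma~\ref{lem:rule}, it suffices to establish~\eqref{eq:hyp} with
\begin{equation}\label{eq:goal}
 p\asymp q,\qquad M\asymp qN,\qquad R=O(\log^2\ell).
\end{equation}

Suppose first that $10^4q>1/2$.
Take $p=1/2$, fix a smallest member of $\cF$, and ask for its missing elements in each of $\lceil\log_2(2\ell)\rceil$ rounds.
This costs at most $qN$ and succeeds with probability at least $1/2$.
From now on we may assume that $p:=10^4q\le1/2$.

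We define a nested sequence of cores.
Let $T_0=S$.
Given the $q$-spread random set $T_i$, let $\xi_i$ be its label from Theorem~\ref{thm:decomp}, and let $T_{i+1}=T_i\cap K_{\xi_i}$.
Then $T_{i+1}$ is $q$-spread, and Corollary~\ref{cor:core}(a) gives
\[
 \E|T_i|\le u_i:=2^{-i}\,\E|S|.
\]
Set $d=\lceil\log_2(4\ell)\rceil$ and $r=\lceil20\log(8\ell)\rceil$.
Builder constructs the cores in reverse order.
At certain points he \emph{pretends} to have received some elements and continues accordingly.
We will check that, with probability at least $1/2$, all the sets he pretends to receive are empty.

\paragraph{Stage I (Purchasing a random set)}
\stage{$1$}{$pN$}
Builder asks for $X$ and receives $W\sim\pi_p$.
He independently samples a set $T$ with the law of $T_d$, and pretends to have received it.

\paragraph{Stage II (Extending the cores)}
\stage{$dr$}{$O(pN)$}
This stage has phases $i=d-1,d-2,\dots,0$.
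At the start of phase $i$, Builder holds independent sets $T$ and $W$, where $T$ has the law of $T_{i+1}$ and $W\sim\pi_p$.
Using fresh randomness, he samples $(\xi,S_0)$ from the conditional law of $(\xi_i,T_i)$ given $T_{i+1}=T$.
Then $(\xi,S_0)$ has the law of $(\xi_i,T_i)$ and is independent of $W$.
Moreover, $S_0\cap K_\xi=T$.
Put $U_0=S_0\sm K_\xi$ and $W_0=W$, so that Builder holds $(S_0\sm U_0)\cup W_0$.

By Corollary~\ref{cor:core}(b), Lemma~\ref{lem:clear} applies with $u=u_i\le2^{-i}pN$.
Builder runs its procedure for $r$ rounds, at expected cost $O(2^{-i/4}pN)$, and pretends to have received $U_r$.
He then replaces $(T,W)$ by $(S_r,W_r)$.
By (i) and (iii), he holds these two sets, they are independent, and they have the laws of $T_i$ and $X_p$.

\medskip
At the end $T$ has the law of $S$, so $T\in\cF$.
The expected number of elements that Builder pretended to receive is at most
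\[
 u_d+\sum_{i=0}^{d-1}0.95^ru_i\le2^{-d}\ell+2\ell e^{-r/20}\le\frac12.
\]
So with probability at least $1/2$ he has really received all of $T$.
The procedure has $1+dr=O(\log^2\ell)$ rounds, and its expected cost is $pN+\sum_iO(2^{-i/4}pN)=O(pN)$.
This proves~\eqref{eq:goal}.
\end{proof}

\subsection{Symmetric properties}
\begin{proof}[Proof of Theorem~\ref{thm:sym}]
We establish~\eqref{eq:goal} with $R=O(\log\ell)$.
Let $q=2q_f$.
The case $10^4q>1/2$ was handled above in $O(\log\ell)$ rounds, so assume that $p=10^4q\le1/2$.

Averaging the distribution from Lemma~\ref{lem:spread} over the symmetries of $\cF$ shows that a uniformly random minimal member $S$ is $q$-spread.
All minimal members have the same size, say $u$, and $u\le\min\{\ell,qN\}$.
Lemma~\ref{lem:overlap} with a constant label gives $\E|S\cap S'|\le u/10$.
By flag-transitivity, $\pr(x\in S'\mid S=s)$ is the same for all pairs $(s,x)$ with $x\in s$, so it is at most $1/10$.
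The exchange chain therefore satisfies $\E|S_0\cap\dots\cap S_j|\le10^{-j}u$.

Builder receives $W_0\sim\pi_p$ in one round, and independently samples a uniformly random minimal member $S_0$.
He then applies Lemma~\ref{lem:clear} with a constant label, $U_0=S_0$ and $r=\lceil20\log(2\ell)\rceil$.
The expected cost is $O(pN)$, and $U_r=\es$ with probability at least $1/2$.
\end{proof}

\subsection{Applications}
\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
We use a standard spread computation; compare~\cite{KMP}.
Let $S$ be a uniformly random copy of $H$.
Let $A$ be a nonempty set of edges that is contained in some copy of $H$, and suppose that it covers $v$ vertices and has $c$ components.
Then $v\le2(v-c)$ and $v-c\ge|A|/m_1(H)$.
There are at most $n^c\Delta^{v-c}$ embeddings of $A$ in $H$, so
\[
 \pr(A\subseteq S)\le\frac{n^c\Delta^{v-c}}{n(n-1)\cdots(n-v+1)}\le n^c\Delta^{v-c}\left(\frac en\right)^v\le\left(\frac{e^2\Delta}{n}\right)^{v-c}.
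\]
By Lemma~\ref{lem:spread}, $q_f\le(e^2\Delta/n)^{1/m_1(H)}$; this is trivial if $e^2\Delta\ge n$.
Since $m_1(H)\ge1$, we have $q_fN=O(b^*)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:designs}]
Jain and Pham~\cite{JP} and, independently, Keevash~\cite{Kee} constructed $O(1/n)$-spread distributions on Steiner triple systems and on Latin squares of order $n$.
As $N=\Theta(n^3)$, part (a) follows from Lemma~\ref{lem:spread} and Theorem~\ref{thm:main}.
A uniformly random perfect matching of the complete $k$-uniform hypergraph is $O_k(n^{1-k})$-spread (see~\cite{FKNP21}), so part (b) follows from Theorem~\ref{thm:sym}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:models}]
We use the potential $V$ of Section~\ref{sec:prelim}, with the parameters~\eqref{eq:goal}.
Thus $V=O(q_fN)$ and $V(\es)/\theta=O(q_f\log^2\ell)$.

For (a), the player maintains a subset $B$ of the elements he has kept.
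If some offered element lies in $A(B)$, he keeps one that maximises $\delta_x(B)$ and adds it to $B$.
Otherwise he keeps an arbitrary element and leaves $B$ unchanged.
Let $B\notin\cF$.
If $|A(B)|\ge N/r$, then $V$ decreases by at least $1$ with probability at least $1-1/e$.
Otherwise, each $x\in A(B)$ is the only offer from $A(B)$ with probability at least $\frac rN(1-\frac1r)^{r-1}\ge\frac r{eN}$.
By~\eqref{eq:drift}, the expected decrease is in both cases at least $e^{-1}\min\{1,r\theta/N\}$.
So the expected number of rounds is at most $eV(\es)(1+N/(r\theta))$, as required.

For (b), the player goes through $X$ in a uniformly random order.
He queries $x$ if $x\in A(B)$, and adds it to $B$ if the answer is positive.
This amounts to running the strategy of Lemma~\ref{lem:rule} on the elements of $X_p$ in random order, that is, for an independent $\operatorname{Bin}(N,p)$ number of steps.
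As $pN\gg q_fN\log^2\ell$ and $q_fN\ge1/2$, this number is \whp{} at least $pN/2$, and the claim follows.

For flag-transitive properties, use $R=O(\log\ell)$ instead.
\end{proof}

\section{A lower bound on the time}\label{sec:lower}
In this section we prove Theorem~\ref{thm:lower}.
We assume throughout that $m$ is large.

\subsection{The construction}
Set
\[
 \eps=e^{-4L},\qquad a=\lceil\eps^{-1}\log^2m\rceil,\qquad d=\left\lfloor\frac{\log m}{\log a}\right\rfloor,\qquad \ell_i=ma^i\quad(1\le i\le d).
\]
Then $a\le m^{1/20}$, $d\asymp\log m/(L+\log\log m)$, $\eps\ell_i\ge m$ and $\ell_d\le m^2$.
Let $M=4\ell_d$, $s=m^{10}$ and $q=1/s$.
The ground set is a disjoint union of \defn{levels} $X_1,\dots,X_d$, each of size $Ms$.
Level $X_i$ is split into $\ell_i$ equal parts $X_{i,j}$, each of size $Ms/\ell_i\ge4s$.
Thus $qN=dM$ and $N\le m^{13}$.

An \defn{$i$-key} is a subset of $X_1\cup\dots\cup X_{i-1}$ of size $\ell_1+\dots+\ell_{i-1}$.
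The only $1$-key is $\es$.
To each $i$-key $\sigma$ we will assign \defn{blocks} $Y_j(\sigma)\subseteq X_{i,j}$, for $j\in[\ell_i]$, each of size $s$.
A \defn{witness} is a set $S_1\cup\dots\cup S_d$ in which $S_i$ consists of one element from each block of the $i$-key $S_1\cup\dots\cup S_{i-1}$.
Let $\cF$ be the family of sets that contain a witness.

Every witness has size $\ell=\sum_i\ell_i\in[m,2m^2]$.
Choosing $S_1,\dots,S_d$ successively and uniformly at random gives a $q$-spread witness.
So $q_f\le q$, whatever the blocks are.

Say that a set $B$ \defn{prepares} an $i$-key if $B$ is disjoint from at most $\eps\ell_i/2$ of its blocks.

\begin{claim}\label{cl:list}
The blocks can be chosen so that, for every $i$, every $B\subseteq X_i$ with $|B|\le2LM$ prepares fewer than $m^3$ of the $i$-keys.
\end{claim}

\begin{proof}
Choose all blocks independently and uniformly at random.
Fix $i$, $B$ and an $i$-key $\sigma$.
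Write $n'=Ms/\ell_i$ and $\beta_j=|B\cap X_{i,j}|$.
Since $s\le n'/4$ and $\beta_j\le2LM\ll n'$,
\[
 \pr(Y_j(\sigma)\cap B=\es)\ge\left(1-\frac{\beta_j}{n'-s}\right)^s\ge\exp\left(-\frac{2\beta_j\ell_i}{M}\right).
\]
By convexity, the expected number of blocks of $\sigma$ that are disjoint from $B$ is at least $\ell_ie^{-2|B|/M}\ge\eps\ell_i$.
By Chernoff's bound, $B$ prepares $\sigma$ with probability at most $e^{-\eps\ell_i/8}$.

The number of $i$-keys is at most $N^{2\ell_i/a}\le e^{\eps\ell_i/16}$, and different keys have independent blocks.
Hence $B$ prepares at least $m^3$ keys with probability at most $e^{-m^3\eps\ell_i/16}\le e^{-m^3}$.
There are at most $d(N+1)^{2LM}=e^{O(m^2\log^2m)}$ pairs $(i,B)$, so the union bound finishes the proof.
\end{proof}

We fix blocks as in Claim~\ref{cl:list}.

\subsection{The levels must be completed in turn}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
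Generate the ordering by giving the elements independent uniform arrival times in $[0,1]$.
Let
\[
 \Delta=\frac{q\log m}{16},\qquad \tau^*=\frac{d\Delta}{2}\le m^{-9}.
\]
The first $\lfloor N\tau^*/2\rfloor$ elements arrive by time $\tau^*$ \whp{}, and $N\tau^*\asymp qN\log^2\ell/(L+\log\log\ell)$.
Since $q_f\le q$, it suffices to show the following: if Builder purchases at most $LqN=LdM$ elements, all by time $\tau^*$, then \whp{} he fails.
Write $B(\tau)$ for his set at time $\tau$.

For each $i$, list the $i$-keys in the order in which Builder's set comes to prepare them, breaking ties by a fixed rule.
For $k\le m^3$, let $\sigma$ be the $k$th key on this list, if there is one, and let $\tau\le\tau^*$ be the stopping time at which it is prepared.
Consider two events.
\begin{enumerate}
\item[(A)] $\sigma\not\subseteq B(\tau)$, but $\sigma\subseteq B(\tau^*)$.
\item[(B)] $B(\tau+\Delta)$ meets every block of $\sigma$.
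\end{enumerate}
Condition on the history up to time $\tau$.
The elements that have not yet arrived have independent uniform arrival times in $(\tau,1]$, and no other element can still be purchased.

For (A) to occur, the first element of $\sigma\sm B(\tau)$, in some fixed order on $X$, must arrive in $(\tau,\tau^*]$.
This has probability at most $2\tau^*$.

For (B), note that the blocks of $\sigma$ are disjoint, so each purchase meets at most one of them.
Hence exactly $\lfloor\eps\ell_i/2\rfloor\ge m/3$ of them are disjoint from $B(\tau)$.
Each of these, independently, sees no arrival in $(\tau,\tau+\Delta]$ with probability at least $(1-2\Delta)^s\ge m^{-1/4}$.
So (B) has probability at most $\exp(-m^{3/4}/3)$.

By the union bound over the $dm^3$ pairs $(i,k)$, \whp{} none of these events occurs.
Assume this, and suppose that $B(\tau^*)$ contains a witness $S_1\cup\dots\cup S_d$.
Let $\tau_i$ be the first time at which Builder owns $S_1\cup\dots\cup S_i$, and let $\tau_0=0$.

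More than $d/2$ of the levels satisfy $|B(\tau^*)\cap X_i|\le2LM$.
Fix such a level $i$, and let $\sigma=S_1\cup\dots\cup S_{i-1}$.
The set $B(\tau^*)$ meets all the blocks of $\sigma$, so $\sigma$ is prepared at some time $\tau$.
By Claim~\ref{cl:list}, it is among the first $m^3$ keys on its list.
Since (A) does not occur, $\tau_{i-1}\le\tau$.
Since (B) does not occur, $\tau_i>\tau+\Delta$.
Thus $\tau_i>\tau_{i-1}+\Delta$ for more than $d/2$ levels.
It follows that $\tau_d>d\Delta/2=\tau^*$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclude}
Every increasing property can be built online with a budget of the order of its fractional expectation threshold.
In the worst case this takes $(\log\ell)^{2-o(1)}$ times as many steps as that threshold.
We have not closed the gap of $\log\log\ell$ between Theorems~\ref{thm:main} and~\ref{thm:lower}.
We also do not know the worst-case time for intermediate budgets, but we expect the following.

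\begin{conjecture}
For every property and every $1\le L\le\log\ell$, Builder has a strategy with budget $O(Lq_fN)$ that succeeds with probability at least $1/2$ by time $O(q_fN\log^2\ell/L)$.
\end{conjecture}

The case $L=1$ follows from Theorem~\ref{thm:main}, and the case $L=\log\ell$ from~\cite{FKNP21}.
By Theorem~\ref{thm:lower}, the conjectured bound would be sharp for $L\ge\log\log\ell$.

The properties in Section~\ref{sec:lower} are designed to have a long chain of cores, whereas flag-transitive properties need no core at all.
It would be interesting to know whether time $O(q_fN\log\ell)$ suffices for the containment of every bounded-degree graph, or for the designs in Corollary~\ref{cor:designs}.
Our strategies are also not computationally efficient, and one could look for efficient ones in these cases.

Finally, Theorem~\ref{thm:main} is a general upper bound near the threshold.
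It does not determine the optimal budget of an individual property, which may be much smaller, particularly at later times.
When $\ell$ is bounded its bounds have the same order as those given by~\cite{FKNP21}.
It therefore does not address the question, raised in~\cite{FKM}, of the full trade-off between time and budget for an arbitrary fixed graph.

\end{document}
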